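\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cl}[1]{\widetilde{#1}}

\begin{document}

\title[Supertrees determined by their spectra]{Almost all $k$-uniform supertrees are determined by their spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we ask how much of a $k$-uniform supertree (a connected acyclic $k$-uniform hypergraph) is recorded by the spectrum of its adjacency tensor. For $k=2$, Schwenk's theorem says that almost no tree is determined by its spectrum. We prove that the opposite holds for every $k\ge3$: almost all $k$-uniform supertrees are determined by their spectra among all $k$-uniform hypergraphs. We prove the same for the $k$th powers of ordinary trees. This confirms, for almost all trees and with a single order $k$, the conjecture of Chen, Sun and Bu that trees are determined by their high-ordered spectra. We also show that Schwenk's exchange of limbs has no analogue when $k\ge 3$.
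\end{abstract}

\maketitle

\section{Introduction}

Eigenvalues are a basic tool for telling graphs apart, but they do this badly for trees. In 1973, Schwenk \cite{Schwenk} proved that almost every tree shares its spectrum with a non-isomorphic tree. The tensor eigenvalues of Qi \cite{Qi} and Lim \cite{Lim} allow the same question to be asked about hypergraphs.

In 2012, Cooper and Dutle \cite{CD} developed the spectral theory of the adjacency tensor of a uniform hypergraph. In 2014, Li, Shao and Qi \cite{LSQ} studied connected acyclic hypergraphs under the name of supertrees. They identified the unique supertrees with the largest and the second largest spectral radius, and the unique power hypertree with the smallest one. Lu and Man \cite{LM} classified the connected hypergraphs of small spectral radius. Such results recognize extremal supertrees from one eigenvalue. This is impossible in general, as the constructions of Wang and Zhou \cite{WZ} show, so one turns to the whole spectrum.

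The eigenvalues of a supertree were found by Zhang, Kang, Shan and Bai \cite{ZKSB} and by Clark and Cooper \cite{CC}. Chen and Bu \cite{CB} computed the multiplicity of the spectral radius, and Li, Su and Fallat \cite{LSF} computed all the multiplicities.

A $k$-uniform hypergraph is \emph{determined by its spectrum} if every $k$-uniform hypergraph with the same characteristic polynomial is isomorphic to it. Bu, Zhou and Wei \cite{BZW} proved this property for some special hypergraphs. The work closest to ours is that of Chen, Sun and Bu \cite{CSB}, who called the spectra of the powers $G^k$, $k\ge2$, the high-ordered spectrum of a graph $G$. They showed that it determines the Smith graphs, and that it separates the cospectral trees built from Schwenk's pair of limbs. They conjectured that any two trees with the same high-ordered spectrum are isomorphic. Fan, Yang and Zheng \cite{FYZ} obtained related results for unicyclic graphs.

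In this paper, we settle the analogue of Schwenk's problem for all $k\ge3$. We read the formula of \cite{LSF} as a statement about the random deletion of edges. The top of the spectrum of a typical supertree comes from the subtrees containing one particular vertex of maximum degree. Consider a subtree made of a small ball around this vertex, a long path, and a small piece at the far end. Its eigenvalue is so close to a fixed algebraic number that, by Liouville's inequality, it determines a rational function attached to the far piece. A unique factorization argument recovers neighbourhoods from the distribution of these functions. The neighbourhoods are then fitted together, in the spirit of shotgun assembly \cite{MR}.

Section~\ref{sec-prel} collects notation and known results. Section~\ref{sec-root} treats rooted supertrees, and Section~\ref{sec-rand} describes the structure of a typical supertree. In Section~\ref{sec-main} we prove the following two theorems.

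\begin{theorem}\label{thm-super}
Let $k\ge3$. Among the isomorphism classes of $k$-uniform supertrees with $m$ edges, the proportion that are determined by their spectra tends to $1$ as $m\to\infty$.
\end{theorem}

\begin{theorem}\label{thm-power}
Let $k\ge3$. Among the isomorphism classes of ordinary trees $T$ with $m$ edges, the proportion for which $T^k$ is determined by its spectrum tends to $1$ as $m\to\infty$. In particular, almost all trees are determined by their high-ordered spectra.
\end{theorem}

The last section shows that no pair of limbs can play the role of Schwenk's pair, and says what remains open.

\section{Preliminaries}\label{sec-prel}

The adjacency tensor of a $k$-uniform hypergraph has entry $1/(k-1)!$ at $(i_1,\dots,i_k)$ if $\{i_1,\dots,i_k\}$ is an edge, and $0$ otherwise. Its characteristic polynomial $\phi(\lambda)$ is the resultant of the forms
\[
\lambda y_v^{k-1}-\sum_{e\ni v}\ \prod_{u\in e\setminus\{v\}}y_u ,
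\]
one for each vertex $v$. Hypergraphs with the same $\phi$ are \emph{cospectral}. The $k$th power $T^k$ of a tree $T$ is obtained by adding $k-2$ new vertices to each edge.

We write $|F|$ for the number of edges of an acyclic hypergraph $F$. If $F$ has $m_i$ matchings with $i$ edges, put $M_F=\sum_i(-1)^im_it^i$. Throughout, $x=1/t$, and $f(x)$ denotes the value of a rational function $f\in\mathbb Q(t)$ at $t=1/x$. Let $\xi(F)$ be the largest $x>0$ with $M_F(x)=0$, and put $\xi(F)=0$ if $F$ has no edges. Fix $k\ge3$ and set
\[
b=(k-1)^{k-1},\qquad p=k^{k-2}/b\in(0,1),\qquad q=1-p .
\]

\begin{lemma}[\cite{LSF}]\label{lem-LSF}
If $T$ is a $k$-uniform supertree with $m$ edges, then
\[
\phi_T(\lambda)=\prod_H\Bigl(\lambda^{|V(H)|}M_H\big|_{t=\lambda^{-k}}\Bigr)^{b^mp^{|H|}q^{\partial H}} .
\]
Here $H$ runs over the connected subhypergraphs of $T$, including single vertices, and $\partial H$ is the number of edges outside $H$ that meet $H$.
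\end{lemma}

Let $T_p$ be obtained from $T$ by keeping each edge independently with probability $p$. Then $p^{|H|}q^{\partial H}$ is the probability that $H$ is a component of $T_p$. For $x\ne0$, define
\[
\mu_T(x)=\Ex\bigl[\text{order of vanishing of $M_{T_p}$ at $x$}\bigr].
\]
By Lemma~\ref{lem-LSF}, a number $\lambda\neq0$ has multiplicity $b^m\mu_T(\lambda^k)$ in the spectrum. The definition also applies to an ordinary tree $T$, and then $\mu_T=\mu_{T^k}$.

\begin{proposition}\label{prop-reduce}
A $k$-uniform hypergraph cospectral with a supertree $T$ is a supertree $T'$ with $|T'|=|T|$ and $\mu_{T'}=\mu_T$. If $T$ is the power of a tree, then so is $T'$.
\end{proposition}
\begin{proof}
We use three facts from \cite{CD} about a hypergraph with $n$ vertices and $m$ edges. The polynomial $\phi$ has degree $n(k-1)^{n-1}$. Its coefficient of codegree $k$ is $-k^{k-2}(k-1)^{n-k}m$. For a disjoint union of hypergraphs of orders $n_1$ and $n_2$, we have $\phi=\phi_1^{(k-1)^{n_2}}\phi_2^{(k-1)^{n_1}}$.

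Thus the spectrum determines $n$ and $m$, and all multiplicities of a disconnected hypergraph are divisible by $k-1$. The spectral radius of $T$ has multiplicity $k^{(k-2)m}$ \cite{CB}, which is not divisible by $k-1$. So $T'$ is connected with $n=(k-1)m+1$, and hence is a supertree.

The last assertion is due to Clark and Cooper \cite{CC}. For a power of a tree every $M_H$ has only real zeros. Any other supertree contains an $H$ with $M_H=(1-t)^3-t$, which has non-real zeros.
\end{proof}

A nonzero integer polynomial is \emph{$N$-small} if its degree is at most $N$ and the absolute values of its coefficients sum to at most $2^N$. A number is $N$-small if it is a root of such a polynomial. A rational function is $N$-small if it is zero or a quotient of two such polynomials. Thus $M_F$ and $\xi(F)$ are $|F|$-small when $|F|\ge 1$. Sums, products and quotients of two $N$-small functions are $O(N)$-small. We need Liouville's inequality \cite[Section~1.5]{BG} in the following form.

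\begin{lemma}\label{lem-Liou}
An $N$-small number and a different $N'$-small number differ by at least $2^{-3NN'}$.
\end{lemma}

From now on $h\in\{2,k\}$ is fixed, and \emph{supertree} means $h$-uniform supertree. The value of $p$ is always the one defined by $k$.

\section{Rooted supertrees}\label{sec-root}

Let $K$ be a supertree with root $v$. The \emph{depth} of a vertex is its distance from $v$. The \emph{top} of an edge is its vertex of least depth, and the \emph{level} of the edge is that depth plus one. The \emph{height} of $K$ is its largest level. The \emph{ball} of radius $r$ consists of the edges of level at most $r$.

A \emph{branch} is a rooted supertree whose root has degree one. We write $K_u$ for the part of $K$ below a vertex $u$, rooted at $u$. We write $K_e$ for the branch formed by an edge $e$ and everything below it. An edge is \emph{pendent at} $u$ if it contains $u$ and its other vertices have degree one. The \emph{coalescence} $K\cdot K'$ identifies the two roots, and $K-v$ is $K$ without the edges at $v$. The \emph{cluster} $\cl K$ is the component of the root in $K_p$.

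Define recursively
\[
X_K=\sum_{e\ni v}\ \prod_{u\in e\setminus\{v\}}\frac1{1-tX_{K_u}} .
\]
The next lemma records the standard properties of this recursion.

\begin{lemma}\label{lem-basic}
\begin{enumerate}
\item $M_K=M_{K-v}(1-tX_K)$, and $X_K$ is $|K|$-small.
\item $X_K$ is a power series with nonnegative integer coefficients. Attaching a pendent edge at level $i$ adds $t^{i-1}$ plus higher terms with nonnegative coefficients. The first two coefficients of $X_K$ count the edges on levels $1$ and $2$.
\item $X_K(x)$ converges for $x>\xi(K-v)$. If $|K|\ge1$, then $\xi(K)$ is the only zero of $x-X_K(x)$ in this range, and it is simple. Attaching an edge strictly increases $\xi(K)$.
\item For $x>\xi(K-v)$ we have $\mu_K(x)=\Pb(\xi(\cl K)=x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), sort the matchings by the edge covering $v$ and use induction. Part (2) follows from the recursion. For (3), induction shows that $1/(1-tX_{K_u})$ converges for $x>\xi(K_u)$, and that it tends to infinity as $x\downarrow\xi(K_u)$ when $|K_u|\ge1$. Hence $x-X_K(x)$ starts negative and has derivative at least $1$. Monotonicity follows from (2). Part (4) follows from (1) and (3) applied to $K_p$.
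\end{proof}

The function $X_K$ does not determine $K$, but we shall see that the distribution of $X_{\cl K}$ does. Let $\Gamma$ be the multiplicative group $1+t\mathbb Z[t]$ modulo $t^J$. It is free abelian of finite rank, so $\mathbb Q[\Gamma]$ is a Laurent polynomial ring. It has unique factorization, and its units are the monomials. We regard the law of $1-tX_{\cl K}$ as an element $\mathcal L_K$ of $\mathbb Q[\Gamma]$. The proof of the next lemma is a variant of the Sch\"onemann--Eisenstein criterion.

\begin{lemma}\label{lem-irr}
If the root of $K$ has degree $d\ge1$ and $J\ge3d$, then $\mathcal L_K$ is irreducible.
\end{lemma}
\begin{proof}
Grade $\Gamma$ by letting $\deg g$ be minus the coefficient of $t$ in $g$. Let $\mathcal L$ be the image of $\mathcal L_K$ under the automorphism $[g]\mapsto p^{-\deg g}[g]$. Let $\ell$ be a prime dividing $k$, so that $p\in\ell\mathbb Z_{(\ell)}$. Let $N$ be the number of edges on level $2$. Modulo $\ell^2$, only clusters with at most one edge below level $1$ contribute, and
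\begin{equation}\label{e-mod}
\mathcal L\equiv\sum_{i=0}^d\binom di\bigl(1-(d-i)p\bigr)[g_i]
+pN\sum_{i=1}^d\binom{d-1}{i-1}\bigl([g_i^*]-[g_i]\bigr),
\end{equation}
where
\[
g_i=1-it,\qquad g_i^*=\frac{1-(i+1)t+(i-1)t^2}{1-t}.
\]
We have $g_1^*=g_2/g_1$. For $i\ge2$ the numerator of $g_i^*$ is irreducible, since its discriminant is $(i-1)^2+4$. Hence $g_1,\dots,g_d,g_2^*,\dots,g_d^*$ are independent in $\Gamma$. Indeed, the logarithm of a relation gives a Vandermonde system for their $3d-2$ distinct reciprocal roots.

Let $I$ be the set of $i\in\{1,\dots,d\}$ with $\ell\nmid\binom di$. Let $\Gamma_1$ consist of the elements having a positive power in $\langle g_i:i\in I\rangle$. The reduction of $\mathcal L$ modulo $\ell$ is
\[
\bar{\mathcal L}=1+\sum_{i\in I}\binom di[g_i].
\]
We claim that its zero set $\mathcal Z$ in the torus $\operatorname{Hom}(\Gamma_1,\overline{\mathbb F}_\ell^{\,\times})$ is irreducible. If $|I|\ge2$, then $\mathcal Z$ is the image of a Fermat hypersurface $1+\sum_I\binom diy_i^n=0$ in a torus. This is an irreducible set, by removing the $\ell$-part of $n$ and applying Eisenstein's criterion. If $I=\{d\}$, then $d$ is a power of $\ell$ by Lucas's theorem. In this case $g_d=g^n$ for a generator $g$ of $\Gamma_1$, with $n\mid d$. So $\bar{\mathcal L}=(1+[g])^n$, and $\mathcal Z$ is a point.

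Suppose that $\mathcal L=UV$ with $U,V$ non-units. The part of $\mathcal L$ of lowest degree is the scalar $q^d$. So we may assume that the lowest parts of $U$ and $V$ are scalars, and by Gauss's lemma that $U,V\in\mathbb Z_{(\ell)}[\Gamma]$. Since $\bar{\mathcal L}$ has terms of degrees $0$ and $d$, the reductions $\bar U,\bar V$ are non-units with nonzero constant terms. Grading by the free group $\Gamma/\Gamma_1$ shows that they are supported on $\Gamma_1$. Each vanishes on a hypersurface contained in $\mathcal Z$, so both vanish on all of $\mathcal Z$.

Suppose first that $\ell\nmid d$. Apply the derivation $[g]\mapsto(\deg g)[g]$ to $\bar{\mathcal L}=\bar U\bar V$. It follows that the nonzero linear form $\sum_Ii\binom diy_i$ vanishes at every point of the affine hyperplane $1+\sum_I\binom diy_i=0$ with nonzero coordinates. This is impossible.

Suppose now that $\ell^a$ exactly divides $d$, with $a\ge1$. Put $g=g_d^*$ if $\ell^2\nmid pN$, and $g=g_{\ell^{a-1}}$ otherwise. The coefficient of $[g]$ in \eqref{e-mod} is exactly divisible by $\ell$. In the second case this holds because $\binom d{\ell^{a-1}}$ is exactly divisible by $\ell$. By independence, $g\notin\Gamma_1$, and no other nonzero term of \eqref{e-mod} lies in $g\Gamma_1$. The parts of $U$ and $V$ outside $\Gamma_1$ are divisible by $\ell$. Take the part of $\mathcal L=UV$ supported on $g\Gamma_1$, divide by $\ell[g]$, and reduce. We obtain
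\[
\text{a nonzero constant}=\bar UV_1+\bar VU_1\qquad\text{with } U_1,V_1\in\mathbb F_\ell[\Gamma_1].
\]
The right side vanishes on $\mathcal Z$, a contradiction.
\end{proof}

\begin{theorem}\label{thm-rooted}
Let $K,K'$ be rooted supertrees with maximum degree at most $\Delta$, and let $J\ge r+3\Delta$. If $X_{\cl K}$ and $X_{\cl{K'}}$ have the same law modulo $t^J$, then the balls of radius $r$ in $K$ and $K'$ are isomorphic.
\end{theorem}
\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Work in the group algebra of the additive group $\mathbb Z[t]/(t^J)$, graded by the constant term. The law of $X_{\cl K}$ is $\prod_{e\ni v}(q+pF_e)$, where $F_e$ is the law of $\prod_{u\in e\setminus\{v\}}(1-tX_{\cl{K_u}})^{-1}$. Each $F_e$ is homogeneous of degree one and $q$ is a unit, so each factor is irreducible. Unique factorization matches the root edges $e$ of $K$ with the root edges $e'$ of $K'$ so that $F_e=F_{e'}$.

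For matched edges, taking reciprocals gives $\prod_u\mathcal L_{K_u}=\prod_{u'}\mathcal L_{K'_{u'}}$, the products being over their non-root vertices. Each factor is $1$ or is irreducible by Lemma~\ref{lem-irr}. Associated factors are equal, since each has total mass one and a scalar lowest part. So the vertices can be matched in such a way that $X_{\cl{K_u}}$ and $X_{\cl{K'_{u'}}}$ have the same law modulo $t^{J-1}$. The inductive hypothesis finishes the proof.
\end{proof}

\begin{lemma}\label{lem-coal}
Let $K,K',C$ be rooted supertrees with $|K|,|K'|\le N$ and $\mu_{K\cdot C}=\mu_{K'\cdot C}$. Suppose that $\xi(F\cdot C)$ is not $3N$-small for any rooted subtree $F$ of $K$ or $K'$ with $|F|\ge1$. Then $K\cong K'$ as rooted supertrees.
\end{lemma}
\begin{proof}
Suppose not. By Theorem~\ref{thm-rooted}, $\nu(f)=\Pb(X_{\cl K}=f)-\Pb(X_{\cl{K'}}=f)$ is not identically zero. Its total mass is zero, so its support has at least two elements. For each $f$ in the support choose a rooted subtree $F_f$ of $K$ or $K'$ with $X_{F_f}=f$. Let $x_*=\max_f\xi(F_f\cdot C)$. Then $x_*>\xi(C)$, and $x_*$ is not $3N$-small. In the product
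\[
M_{(K\cdot C)_p}=M_{K_p-v}\,M_{C_p-v}\,\bigl(1-t(X_{\cl K}+X_{\cl C})\bigr)
\]
the first two factors therefore do not vanish at $x_*$. The same holds for $K'$. Hence
\[
\sum_f\nu(f)\,\Ex\bigl[\operatorname{ord}_{x_*}(x-f-X_{\cl C})\bigr]=0 .
\]
For $f$ in the support, $f(x_*)+X_{\cl C}(x_*)\le f(x_*)+X_C(x_*)\le x_*$. So the expectation is nonzero exactly when $f(x_*)=x_*-X_C(x_*)$. Some $f$ satisfies this equation. No two do, because their difference is $3N$-small. Thus the sum has exactly one nonzero term, a contradiction.
\end{proof}

Let $\sigma(K)$ be obtained by joining a new root to the root of $K$ with a new edge. Let $\tau(K)$ be $\sigma(K)$ with one more pendent edge. This edge is attached at the new root if $h=2$, and at a third vertex of the new edge if $h\ge3$. We use the same letters for the effect on $X_K$:
\[
\sigma(f)=\frac1{1-tf},\qquad
\tau(f)=\begin{cases}1+\sigma(f),&h=2,\\ \sigma(f)/(1-t),&h\ge3.\end{cases}
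\]
A \emph{word} is a composition of copies of $\sigma$ and of $\tau\sigma\sigma$. Its length $|w|$ is its number of letters. A \emph{branch series} is a function $X_H$ with $H$ a branch.

\begin{lemma}\label{lem-word}
Let $w$ be a word and $f$ a branch series. If $X_K=w(f)$, then $K=w(H)$ for a unique branch $H\subseteq K$, and $X_H=f$.
\end{lemma}
\begin{proof}
We remove the letters one at a time, using Lemma~\ref{lem-basic}(2). Let $h=2$. If $X_K=\sigma(g)$, the root has degree one, so $K=\sigma(K_1)$. If $X_K=\tau\sigma\sigma(g)=2+t+\cdots$, there are two edges on level $1$ and one on level $2$, so $K=\tau(K_1)$.

Let $h\ge3$. Now every series $g$ that occurs has constant term $1$. If $X_K=\sigma(g)=1+t+\cdots$, then $K=\sigma(K_1)$. Suppose that $X_K=\tau(g_1)$ with $g_1=\sigma\sigma(g)=1+t+2t^2+\cdots$. Then there is one edge on level $1$, and there are two on level $2$. Let $f_1,f_2$ be the series of the branches of these two edges.

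If they had the same top, then $f_1+f_2=1+(1-t)g_1=2+t^2+\cdots$. This is impossible, since the absence of a linear term forces $f_1=f_2=1$. So $(1-tf_1)(1-tf_2)=(1-t)(1-tg_1)$. Comparing the coefficients of $t^2$ shows that level $3$ has one edge. Hence $\{f_1,f_2\}=\{1,g_1\}$, and $K=\tau(K_1)$ for a unique $K_1$.
\end{proof}

\section{The structure of almost all supertrees}\label{sec-rand}

All objects in this section are counted up to isomorphism. Let $u_m$ and $r_m$ be the numbers of supertrees and of rooted supertrees with $m$ edges. Put $R(z)=\sum r_mz^m$, and let $Z_n$ be the cycle index of the symmetric group of degree $n$. Branches have generating function $W(z)=zZ_{h-1}(R(z),R(z^2),\dots)$, and $R(z)=\Phi(z,R(z))$, where
\[
\Phi(z,y)=\exp\Bigl(zZ_{h-1}(y,R(z^2),R(z^3),\dots)+\sum_{i\ge2}W(z^i)/i\Bigr).
\]

The radius of convergence $z_0$ of $R$ lies in $(0,1)$. The value $R_0=R(z_0)$ is finite, because $R\ge\exp(zR^{h-1}/(h-1)!)$. The function $\Phi$ is analytic for $|z|<\sqrt{z_0}$. This is the classical setting of P\'olya and Otter \cite[Sections VII.4--VII.5]{FS}. Thus $\Phi_y(z_0,R_0)=1$, and $z_0$ is the only dominant singularity of $R$ and is of square-root type. With $\alpha=1/z_0$ we get $r_m\sim c\,\alpha^mm^{-3/2}$. More generally, if $\Psi(z,y)$ is entire in $y$ and analytic for $z$ in a disc of radius larger than $z_0$, then
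\begin{equation}\label{e-coef}
[z^m]\,\Psi(z,R(z))=O(\alpha^mm^{-3/2}).
\end{equation}

\begin{definition}
A \emph{step} is an edge with two distinguished vertices, the entry and the exit, together with a rooted supertree hanging from each vertex other than the exit. It is \emph{bare} if no hanging supertree has an edge. If $h=2$, it is \emph{rich} when it is not bare. If $h\ge3$, it is \emph{rich} when a supertree with an edge hangs from a vertex other than the entry.
\end{definition}

A rooted supertree with a marked vertex at depth $d$ is the same as a sequence of $d$ steps followed by a rooted supertree. The steps of a downward path starting at $u$ in a rooted supertree $T$ are taken inside $T_u$. Steps have generating function
\[
S(z)=zR(z)Z_{h-2}(R(z),R(z^2),\dots)=\Phi_y(z,R(z)),
\]
so $S(z_0)=1$. We define a \emph{random step} by giving each step with $n$ edges probability $z_0^n$. Supertrees with two roots have generating function $R/(1-S)$, so their number $r^{(2)}_m$ is asymptotic to $c'\alpha^mm^{-1/2}$.

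\begin{lemma}\label{lem-count}
There is $c_0>0$ such that, for large $m$, all but $\alpha^{m/2}$ supertrees with $m$ edges have at least $c_0m$ non-isomorphic rootings. Consequently $u_m=\Theta(\alpha^mm^{-5/2})$.
\end{lemma}
\begin{proof}
Root the vertex--edge incidence tree at its centre, which is unique because its diameter is even. If there are fewer than $c_0m$ vertex orbits, the orbits of nodes form a rooted tree with at most $2c_0m$ nodes. Record, for each non-root orbit, how many children in that orbit a node of the parent orbit has. These positive integers sum to at most $hm$, and together with the tree of orbits they determine the supertree. This leaves at most $\sum_{i\le2c_0m}4^i\binom{hm}i$ possibilities, which is at most $\alpha^{m/2}$ for small $c_0$. Finally, $r_m/(hm)\le u_m\le r_m/(c_0m)+\alpha^{m/2}$.
\end{proof}

Let $\mathcal E$ be a set of sequences of $d$ steps, and let $\Pb(\mathcal E)$ refer to independent random steps. A supertree having, for some root, a downward path in $\mathcal E$ consists of this sequence and one rooted supertree at each end. So the number of such supertrees with $m$ edges is at most
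\begin{equation}\label{e-path}
\alpha^mR_0^2\,\Pb(\mathcal E)=O\bigl(m^{5/2}\,\Pb(\mathcal E)\bigr)u_m .
\end{equation}

From now on $m$ is large, and
\[
\Lambda=\log_\alpha m,\qquad s=\lceil\log m\rceil^5 .
\]
The \emph{weight} of a downward path with $L$ steps is $p^Lq^{\partial}$, where $\partial$ is the sum of the root degrees of its hanging supertrees.

\begin{lemma}\label{lem-P123}
There are constants $C_0,c_1,\pi_0>0$ such that almost all supertrees $T$ with $m$ edges have the following properties for every root.
\begin{enumerate}
\item[(P1)] For every $n\ge1$, the ball of radius $n$ has at most $C_0n^2\log m$ edges.
\item[(P2)] $\Pb(|\cl T|>N)\le m^4e^{-c_1N}$ for all $N$.
\item[(P3)] Every downward path with $L\ge s$ steps has weight $\pi_0^Le^{O(L^{2/3})}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(P1). For $\lambda>1$ close to $1$, let $R_0+\epsilon_i$ be the sum over all rooted $K$ of $z_0^{|K|}\lambda^{N_i(K)}$, where $N_i(K)$ is the size of the ball of radius $i$. Then $\epsilon_0=0$. Since $N_i(K)\le|K|$, we have $R_0+\epsilon_{i+1}\le\Phi(z_0\lambda,R_0+\epsilon_i)$. So for a large constant $C$, as long as $\epsilon_i\le1$,
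\[
\epsilon_{i+1}\le\epsilon_i+C(\epsilon_i^2+\lambda-1).
\]
Take $\lambda=1+(2Cn)^{-2}$. Induction gives $\epsilon_i\le2Ci(\lambda-1)\le1$ for $i\le n$. For large $C_0$, at most $\alpha^mm^{-5}$ rooted supertrees with $m$ edges therefore violate (P1) for this $n$. Sum over $n\le m$.

(P2). The quantity $\Ex\lambda^{|\cl K|}$ is multiplicative over the branches at the root, and is at most $\lambda^{|K|}$. Let $y_i$ be the sum of $z_0^{|K|}\Ex\lambda^{|\cl K|}$ over all $K$ of height at most $i$. Then $y_0=1$ and $y_{i+1}\le\Psi(\lambda,y_i)$, where
\[
\Psi(\lambda,y)=\exp\Bigl(qW(z_0)+pz_0\lambda Z_{h-1}(y,R(z_0^2\lambda^2),\dots)+\sum_{i\ge2}W(z_0^i\lambda^i)/i\Bigr).
\]
We have $\Psi(1,R_0)=R_0$ and $\Psi_y(1,R_0)=p<1$. So $\Psi(\lambda,y_*)\le y_*$ for some $y_*>R_0$ and $\lambda>1$, and then $y_i\le y_*$ for all $i$. Hence at most $y_*\alpha^mm^{-4}$ rooted supertrees with $m$ edges have $\Ex\lambda^{|\cl K|}>m^4$. Apply Markov's inequality to the others.

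(P3). Marking the root degree by $\lambda$ turns $R$ into
\[
R_\lambda(z)=\exp\sum_{i\ge1}\lambda^iW(z^i)/i,
\]
which is finite at $z_0$ for $\lambda<\alpha$. So for independent random steps, $\partial$ is a sum of $L$ independent identically distributed variables with an exponential moment. It deviates from its mean by more than $L^{2/3}$ with probability $e^{-\Omega(L^{1/3})}$. Apply \eqref{e-path} and sum over $L\ge s$.
\end{proof}

Next we show that the rich steps above an edge often identify it.

\begin{definition}
The \emph{code} of a downward path with $3n$ steps is the word $w_1\sigma\sigma\cdots w_n\sigma\sigma$, where $w_i=\tau$ if step $3i-2$ is rich and $w_i=\sigma$ otherwise. The code of an edge of level greater than $3s$ is the code of the last $3s$ steps leading to its top.

An edge \emph{admits} a word $w$ if the last $|w|$ steps leading to its top are rich wherever $w$ has a $\tau$. A \emph{rival} of $e$ is another edge $g$ on the same level that admits the code of $e$. It is \emph{near} if the tops of $e$ and $g$ have the same ancestor $3s$ steps up. Its \emph{height} is the height of $T_g$.
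\end{definition}

Let $j$ be a positive multiple of $3$. A \emph{block} is a sequence of $3s+j$ steps, and its \emph{pivot} is the edge of step $3s+1$. We single out two types of blocks.
\begin{itemize}
\item Type I: the last $j$ steps are bare, and the pivot has no near rival.
\item Type II: the $j-2$ steps after the pivot are bare, and the pivot has a near rival of height at least $j-1$.
\end{itemize}
Both conditions depend only on the steps of the block.

\begin{lemma}\label{lem-P45}
There are constants $j$ and $c_2>0$ such that almost all supertrees with $m$ edges have the following properties for every root.
\begin{enumerate}
\item[(P4)] Every rival is near.
\item[(P5)] Of any $s$ consecutive blocks on a downward path, more than $c_2s$ have type I and fewer than $c_2s$ have type II.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\delta\in(0,1)$ be the probability that a random step is rich. If a rival $g$ of $e$ is not near, the path between their tops has more than $6s$ steps. The relevant $2s$ richness conditions concern distinct steps of this path. For random steps, $g$ admits the code of $e$ with probability $(1-\delta+\delta^2)^s$. Now \eqref{e-path} gives (P4).

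Let $\eta(n)$ be the sum of $z_0^{|K|}$ over rooted $K$ of height at least $n$, so that $\eta(n)\to0$. We claim that the pivot of a random block has a near rival of height at least $n$ with probability at most $C\eta(n)$, where $C$ does not depend on $s$.

A rival with the same top as the pivot contributes $O(\eta(n))$. Any other near rival lies in a supertree hanging from an earlier step. Suppose that $i$ steps lie between that step and the pivot. They determine the last $i$ letters of the code, of which $t_i$, say, are $\tau$. The last $i$ steps leading to the rival lie in the hanging supertree, and $t_i$ prescribed ones are rich. So the conditional probability is $O(\delta^{t_i}\eta(n))$. Since $\Ex\delta^{t_i}=(1-\delta+\delta^2)^{\lfloor i/3\rfloor}$ is summable, the claim follows.

Choose a multiple $n_0$ of $3$ with $C\eta(n_0)\le1/2$. Condition on the last $n_0+j$ steps being bare. The same computation, applied to the ancestors $n_0$ levels up, shows that a near rival then has probability at most $1/2$. So type I has probability at least $z_0^{n_0+j}/2$. Type II has probability at most $C\eta(j-1)z_0^{j-2}$, which is at most $z_0^{n_0+j}/8$ for large $j$. Take $c_2=z_0^{n_0+j}/4$, and apply Chernoff's bound and \eqref{e-path}.
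\end{proof}

The next lemma supplies the hypothesis of Lemma~\ref{lem-coal}. Its proof uses the ping-pong form of Kesten's bound for random walks on free groups \cite{Kesten}.

\begin{lemma}\label{lem-P6}
Put $N_0=s^{37}$. Almost all supertrees $T$ with $m$ edges have the following property.
\begin{enumerate}
\item[(P6)] If $T=K\cdot C$ with $|K|\le N_0$, and $F$ is a rooted supertree with $|F|\le N_0$ and $\xi(F\cdot C)\le2\Lambda$, then $\xi(F\cdot C)$ is not $3N_0$-small.
\end{enumerate}
\end{lemma}
\begin{proof}
There are $e^{O(N_0^2)}$ choices of $F$ and of a $3N_0$-small number $x\in(0,2\Lambda]$. Fix them. If $\xi(F\cdot C)=x$, then $X_C(x)$ has the prescribed value $x-X_F(x)$. By (P1) we may assume that $C$ has height at least $n=\lfloor m^{1/3}\rfloor$. So $C$ consists of $n$ steps followed by a rooted supertree. At $x$, each of these steps acts on the value of $X$ as an invertible M\"obius map.

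Let $\Pi$ be the operator on $\ell^2(\mathbb R\cup\{\infty\})$ obtained by adding the permutation operators of all steps that act invertibly at $x$, weighted by their probabilities. The sum of $z_0^{|C|}$ over the supertrees $C$ above is at most $R_0\|\Pi^n\|$.

Let $d=\lfloor2\sqrt x\rfloor+1$, $\zeta(X)=X+d$ and $\zeta'=\sigma^{-1}\zeta\sigma$. The bare step acts as $\sigma$. The step with just $d$ pendent edges at its entry acts as $\zeta\sigma$. So $\Pi^2$ contains $\sigma\sigma$, $\sigma\zeta\sigma$ and $\sigma\zeta'\sigma$, each with weight at least $z_0^{d+2}$.

The set $\{X:|x-X|<d/2\}$ has disjoint images under the powers of $\zeta$. The set $\{X:|\sigma(X)|<d/2\}$ has disjoint images under the powers of $\zeta'$. The two sets cover $\mathbb R\cup\{\infty\}$, because $\sigma(X)=x/(x-X)$ and $d^2>4x$. A unit vector $\varphi$ thus has squared norm at least $1/2$ on one of them, and at most $1/4$ on one of its next two images. For the corresponding $g\in\{\zeta,\zeta'\}$ we get $2\|\varphi-g\varphi\|\ge1/\sqrt2-1/2>1/5$. Hence $\|\varphi+g\varphi\|\le2-1/400$, and
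\[
\|\Pi^2\|\le1-z_0^{d+2}/400=1-m^{-o(1)} .
\]
So at most $\alpha^mR_0^2\,e^{O(N_0^2)}e^{-m^{1/4}}=o(u_m)$ supertrees with (P1) violate (P6).
\end{proof}

It remains to locate the top of the spectrum. As for sparse random graphs \cite{KS}, it is governed by the largest degrees.

\begin{lemma}\label{lem-outer}
For every $C_1$ there is $\omega_0$ such that the following holds for all large $x$. Call a vertex of an acyclic $h$-uniform hypergraph $F$ big if its degree exceeds $2x/3$. Suppose that all degrees are at most $x-\omega_0$, all balls of radius $2$ have at most $C_1x$ edges, and no two big vertices are within distance $4$. Then $\xi(F)<x$.
\end{lemma}
\begin{proof}
Put $C_2=4^h(4^hC_1+1)$ and $\omega_0=C_2+20\cdot4^h$. Root each component, and write $X_u=X_{F_u}(x)$. We prove from the leaves upwards that $X_u\le\deg u+C_2$, with an extra $x/20$ allowed if $u$ has a big child. This gives $X_u<x$ for all $u$, which suffices by Lemma~\ref{lem-basic}(3).

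Assume the claim below $u$. Every vertex $u'$ there that is not big has $X_{u'}\le3x/4$. So an edge with no big lower vertex contributes at most $4^h$ to the recursion. It also contributes at most $1+4^h\sum X_{u'}/x$, the sum being over its lower vertices. An edge with a big lower vertex contributes at most $4^hx/(\omega_0-C_2)=x/20$. The vertex $u$ has at most one big child and at most one big grandchild. Hence the sum of $X_{u'}$ over its children is at most $4^hC_1x+x/20$, and the claim follows for $u$.
\end{proof}

\begin{proposition}\label{prop-core}
For every $\varepsilon>0$ there is $r\ge1$ such that the following holds for large $m$, with $\gamma=\Lambda^{1/2-r}$. All but $\varepsilon u_m$ supertrees $T$ with $m$ edges satisfy $\xi(T)=\Lambda+O(1)$ and have a root $v$ with these properties.
\begin{enumerate}
\item[(P7)] The ball $G_0$ of radius $r$ satisfies $\xi(G_0)\ge\xi(T)-\gamma$, and $\xi(T-e)\le\xi(T)-2\gamma$ for every edge $e$ of $G_0$.
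\item[(P8)] There is a vertex $a$ at depth $\lceil\log m\rceil$ with $|T_a|\ge m-s$, and a vertex $a_1$ at depth $s^9$ with $|T_{a_1}|\ge m-N_0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\omega$ be a large integer, and put $D=\lfloor\Lambda\rfloor-8\omega$. A \emph{hub} is a vertex with at least $D$ pendent edges.

\emph{Step 1: large degrees.} Each of the following statements fails for a proportion $O(\alpha^{-\omega})+o(1)$ of the supertrees.

(i) Some vertex has degree at least $n=\lfloor\Lambda\rfloor-\omega$. Indeed, attaching $n$ pendent edges at the root maps the rooted supertrees of maximum degree less than $n$ injectively to unrooted supertrees. By Lemma~\ref{lem-count}, there are at most $u_{m+n}/(c_0m)+\alpha^{m/2}$ exceptions.

(ii) Every vertex of degree at least $\lfloor\Lambda\rfloor-2\omega$ is a hub. Apply \eqref{e-coef} to $\exp\sum_i\lambda^i(W(z^i)-z^i)/i$ with $\lambda=\alpha^{3/2}$. This series counts rooted supertrees with no pendent edge at the root, weighted by the root degree. Summing over the number $d<D$ of pendent edges bounds the number of exceptions by
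\[
\sum_{d<D}O\bigl(\alpha^{m-d}m^{-3/2}\lambda^{-(\Lambda-2\omega-d)}\bigr)=O(\alpha^{-\omega})u_m .
\]

(iii) No two vertices of degree at least $0.6\Lambda$ are within distance $4$. Count paths of length at most $4$ with a factor $R_\lambda$ at each end, where $\lambda=\alpha^{0.9}$. By \eqref{e-coef} there are $O(\lambda^{-1.2\Lambda}\alpha^mm^{-3/2})=o(u_m)$ exceptions.

Fix $\omega$ so that these exceptions have total proportion below $\varepsilon/2$. Take it also larger than the constant $\omega_0$ needed in Step 3, which depends only on $h$.

\emph{Step 2: neighbourhoods of hubs.} Delete $D$ pendent edges at each marked hub. Supertrees with one marked hub then correspond to the $r_{m-D}=O(u_m)$ rooted supertrees with $m-D$ edges. Those with two marked hubs inject into a set of $r^{(2)}_{m-2D}=O(u_m)$ doubly rooted supertrees. So a property that fails rarely enough at the roots of a uniformly random rooted or doubly rooted supertree holds at all hubs of most $T$.

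In a uniformly random rooted supertree $K$ with $n$ edges, and for $N=o(n)$, the probability that some vertex $u$ at depth $d$ has $|K_u|\ge n-N$ is
\[
\sum_{i\le N}\frac{r_{n-i}}{r_n}[z^i]S^d=(1+o(1))\sum_{i\le N}z_0^i[z^i]S^d\ge1-O(d^{3/2}N^{-1/2})-o(1).
\]
Here we used that, by \eqref{e-coef}, a random step has more than $N/d$ edges with probability $O((N/d)^{-1/2})$. Taking $N=d^4$ with $d=\lceil\log m\rceil$ and with $d=s^9$ gives (P8) at every hub, outside a proportion $o(1)$.

Similarly, $r^{(2)}_{n-i}\sim z_0^ir^{(2)}_n$. So in a uniformly random doubly rooted supertree the distance between the roots tends to infinity in probability, and the first $r$ steps from each end converge in law to independent random steps. The number of pendent edges at the entry of a random step is geometric with parameter $z_0$, independently of the rest of the step. Given everything else, the coefficients of $t,\dots,t^{r-1}$ in the series $X$ at a root determine these numbers for steps $2,\dots,r$, by Lemma~\ref{lem-basic}(2). So these coefficients agree at the two roots with probability at most $(1-z_0)^{r-1}+o(1)$.

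For a hub $u$, let $P_u$ be the part of degree less than $r$ of $X_T$, with $T$ rooted at $u$. Choose first $r$ and then $N$ to be large constants. Outside a further proportion $\varepsilon/2$, the following hold. Every hub satisfies (P8). The polynomials $P_u$ are distinct. Any two hubs are at distance more than $2r+10$. The ball of radius $r+2$ at any hub has at most $D+N$ edges.

\emph{Step 3: the eigenvalues.} Let $v$ be the hub for which $P_v$ is lexicographically largest, starting from the constant term. It has maximum degree. Put $x_0=\xi(G_0)$. Apart from $D$ pendent edges, $G_0$ has bounded size, so
\[
x_0=P_v(x_0)+O(\Lambda^{-r})=\deg v+o(1)=\Lambda+O(1).
\]
It suffices to prove $\xi(T)<x$ for $x=x_0+\gamma$, and $\xi(T-e)<x$ for $x=x_0-2\gamma$.

We divide the hypergraph into pieces, in the spirit of the labelings of \cite{LM}. Split every vertex at distance $r+1$ from a hub into an inner and an outer copy, and attach $\lceil x/2\rceil$ pendent edges to each copy. It is enough to show that every resulting piece has $\xi<x$. Indeed, $X_{K_i}(x)+\lceil x/2\rceil<x$ for $i=1,2$ implies $X_{K_1\cdot K_2}(x)<x$, so the splits can be undone one at a time.

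The outer pieces satisfy Lemma~\ref{lem-outer}, by (i)--(iii), (P1) and Step 2, with $C_1$ depending only on $h$. In the inner piece of a hub $u$, the recursion gives $X=\lceil x/2\rceil$ at depth $r+1$, and $X=O(1)$ at depths $1,\dots,r$. At $u$ it gives $P_u(x)+O(\Lambda^{-r})$. For $u=v$ this is $x_0+O(\Lambda^{-r})<x_0+\gamma$. For $u\ne v$, and also for $u=v$ after deleting an edge of $G_0$, the value is at most
\[
x_0-\tfrac12x^{1-r}+O(\Lambda^{-r})<x_0-2\gamma .
\]
This proves (P7).
\end{proof}

\section{The spectral characterization of almost all $k$-uniform supertrees and $k$th power hypertrees}\label{sec-main}

Fix $\varepsilon>0$, and let $m$ be large. Call a supertree with $m$ edges \emph{good} if it satisfies (P1)--(P6) and the conclusion of Proposition~\ref{prop-core}. At most $2\varepsilon u_m$ supertrees are not good. Throughout this section, $T$ and $T'$ are good and $\mu_T=\mu_{T'}$. In particular $\xi(T)=\xi(T')$. Our aim is to prove that $T\cong T'$.

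Root $T$ at $v$, put $B=T_a$, and let $A$ be the rest of $T$, so that $|A|\le s$. Let $G\subseteq A$ be the union of $G_0$ and the path from $v$ to $a$. Let $\kappa\ge(pq)^s$ be the probability that the component of $v$ in $A_p$ is $G$. Subtrees between $G$ and $A$ will be rooted at $a$. Primes denote the same objects for $T'$.

For large $x$, the map $\sigma$ has the fixed points $Y_\pm=(x\pm\sqrt{x^2-4x})/2$. Here $Y_-=1+t+2t^2+\cdots$ is the Catalan series. Put
\[
\theta=\frac{Y_-}{Y_+}=t+O(t^2),\qquad\chi(X)=\frac{X-Y_-}{Y_+-X}.
\]
Then $\chi(\sigma(X))=\theta\chi(X)$. A \emph{bare path} of length $L\ge0$ is $\sigma^L$ applied to a single vertex.

\begin{lemma}\label{lem-chi}
Let $H$ be a rooted supertree, and let $x>\xi(H)$ be large.
\begin{enumerate}
\item If $H$ is a bare path of length $L$, then $\theta^L/2\le Y_--X_H(x)\le2\theta^L$. Otherwise $X_H(x)>Y_-$.
\item If $|\chi(X_H(x))|\le\theta^{L+3}$, then $H=\sigma^L(H_1)$ for some $H_1$.
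\end{enumerate}
\end{lemma}
\begin{proof}
Write $H=\sigma^n(H_0)$ with $n$ maximal. If $H_0$ is a vertex, then $\chi(X_H(x))=-\theta^{n+1}$, which gives the estimate in (1). Otherwise the root of $H_0$ has two edges, or its only edge continues at two vertices. Then $X_{H_0}(x)\ge1+2t\ge Y_-+t/2$. So $X_H(x)>Y_-$, and $|\chi(X_{H_0}(x))|\ge t^2/2\ge\theta^3$. In both cases $|\chi(X_H(x))|\ge\theta^{n+3}$, which proves (2).
\end{proof}

For a subtree $G_1$ with $G\subseteq G_1\subseteq A$, put $Q_{G_1}=x-X_{G_1}$. For a rooted subtree $H$ of $B$, the number $\xi(G_1\cdot H)$ is the unique solution $x\ge\xi(G_1)$ of
\[
X_H(x)=Q_{G_1}(x).
\]
On $[\xi(G_1),\infty)$ the function $Q_{G_1}-Y_-$ is concave, has derivative at least $1$, and starts at a negative value. Let $\beta(G_1)$ be its zero. It is a zero of $Q_{G_1}^2-xQ_{G_1}+x$, which is not identically zero since $Y_\pm$ are irrational functions. So $\beta(G_1)$ is $O(s)$-small. Write $Q=Q_G$ and $\beta=\beta(G)$. By Lemma~\ref{lem-basic}(2), $\beta(G_1)>\beta$ whenever $G_1\ne G$.

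\begin{lemma}\label{lem-window}
\begin{enumerate}
\item Let $\sigma^L(H)$ be a rooted subtree of $B$ with $L\ge s^4$, and let $x=\xi(G\cdot\sigma^L(H))$. Then $|\chi(X_H(x))|\le\theta^{-s}$ and $0<|x-\beta|\le2^{-L}$.
\item Let $\beta_0$ be $O(s)$-small with $\xi(T)-\gamma\le\beta_0\le\beta$, and let $0<|x-\beta_0|\le2^{-s^4}$. If $\beta_0<\beta$, then $\mu_T(x)=0$. If $\beta_0=\beta$, then
\[
\mu_T(x)=\kappa\,\Pb\bigl(X_{\cl B}(x)=Q(x)\bigr).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1). By (P7), $x-\gamma\ge\xi(\sigma^L(H))$. Root $\sigma^L(H)$ at the root of $H$ and apply Lemma~\ref{lem-basic}(3) at $x-\gamma$. Since the series decrease in $x$, we get $X_H(x)+\sigma^L(0)(x)\le x-\gamma$. By Lemma~\ref{lem-chi}(1), $X_H(x)\le Y_+-\gamma/2$. Hence $|\chi(X_H(x))|\le2x/\gamma\le\theta^{-s}$. Since $Q(x)=\sigma^L(X_H)(x)\ne Y_-$, we obtain
\[
0<|x-\beta|\le|Q(x)-Y_-|\le x\,\theta^{L-s}\le2^{-L}.
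\]

(2). We have $x>\xi(T)-2\gamma$. By (P7) and Lemma~\ref{lem-basic}(4), $\mu_T(x)=\Pb(\xi(\cl T)=x)$, and every cluster with $\xi=x$ contains $G_0$. By Lemma~\ref{lem-Liou}, $x$ is not $s^{5/2}$-small, so such a cluster has more than $s^{5/2}$ edges. It therefore equals $G_1\cdot H$ with $G\subseteq G_1\subseteq A$ and $H\subseteq B$.

Suppose that $\beta(G_1)>\beta_0$. By Lemma~\ref{lem-Liou},
\[
Y_--X_H(x)=Y_--Q_{G_1}(x)\ge\beta(G_1)-x\ge2^{-O(s^2)} .
\]
By Lemma~\ref{lem-chi}(1), $H$ is then a bare path of length $O(s^2)$, and the cluster is too small. Hence $\beta_0=\beta$ and $G_1=G$. Conversely, if $\beta_0=\beta$, then $x>\xi(G)$, because $\beta-\xi(G)\ge2^{-O(s^2)}$. So every $H\subseteq B$ with $X_H(x)=Q(x)$ has $\xi(G\cdot H)=x$.
\end{proof}

\begin{lemma}\label{lem-align}
We have $\beta=\beta'$, and $Q'=\sigma^\iota(Q)$ for an integer $\iota=O(s^2)$.
\end{lemma}
\begin{proof}
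By symmetry assume that $\beta\le\beta'$. By (P8), $B$ contains a bare path $H$ of length $L=s^4$ at its root. The number $x=\xi(G\cdot H)<\beta$ satisfies $\mu_{T'}(x)=\mu_T(x)>0$. Apply Lemma~\ref{lem-window}(1) to $T$, and Lemma~\ref{lem-window}(2) to $T'$ with $\beta_0=\beta$. We find that $\beta'=\beta$, and that $X_{H'}(x)=Q'(x)<Y_-$ for some $H'\subseteq B'$. So $H'$ is a bare path, say of length $L+\iota$.

By concavity, the slope of $Q-Y_-$ between $x$ and $\beta$ is at most its slope between $\xi(G)$ and $\beta$, which is $2^{O(s^2)}$. It is also at least $1$, and the same bounds hold for $Q'$. Thus $Y_--Q(x)$ and $Y_--Q'(x)$ agree up to a factor $2^{O(s^2)}$. Lemma~\ref{lem-chi}(1) gives $\iota=O(s^2)$. The function $Q'-\sigma^\iota(Q)$ is $O(s^2)$-small and vanishes at $x$, which is not $s^{5/2}$-small. So it is identically zero.
\end{proof}

We can now pass from eigenvalues to rational functions.

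\begin{lemma}\label{lem-transfer}
For $L\ge s^7$, summing over all branch series $f$, we have
\[
\sum_f\Bigl|\kappa\,\Pb\bigl(X_{\cl B}=\sigma^L(f)\bigr)-\kappa'\,\Pb\bigl(X_{\cl{B'}}=\sigma^{L+\iota}(f)\bigr)\Bigr|\le\pi_0^L\,e^{-L^{0.7}} .
\]
\end{lemma}
\begin{proof}
Put $N=L^{3/4}$. Let $\mathcal E$ be the event that $\cl B=\sigma^{L-2s}(H_1)$ with $|H_1|>N$. Define $\mathcal E'$ in the same way, with $L+\iota$ in place of $L$. Summing over the possible roots of $H_1$, and using (P2) and (P3), we get
\begin{equation}\label{e-error}
\Pb(\mathcal E)+\Pb(\mathcal E')\le\pi_0^L\exp\bigl(O(L^{2/3})-c_1L^{3/4}\bigr).
\end{equation}

Let $\mathcal F$ be the set of series $X_H$ of branches $H$ with $|H|\le N$ such that $\sigma^L(H)$ is a rooted subtree of $B$, or $\sigma^{L+\iota}(H)$ is one of $B'$. By Lemma~\ref{lem-word}, the terms with $f\notin\mathcal F$ contribute at most $\Pb(\mathcal E)+\Pb(\mathcal E')$.

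For $f\in\mathcal F$ choose such an $H$, and let $x_f$ be the corresponding number from Lemma~\ref{lem-window}(1). By Lemma~\ref{lem-align}, whichever supertree $H$ comes from,
\[
Q(x_f)=\sigma^L(f)(x_f)\quad\text{and}\quad Q'(x_f)=\sigma^{L+\iota}(f)(x_f).
\]
We have $0<|x_f-\beta|\le2^{-L/2}$ and $sN=o(L)$. By Lemma~\ref{lem-Liou}, two $O(N)$-small functions that agree at $x_f$ are therefore identical. In particular the numbers $x_f$ are distinct.

Suppose that $X_{\cl B}(x_f)=Q(x_f)$. Then $|\chi(X_{\cl B}(x_f))|\le\theta^{L-s}$. By Lemma~\ref{lem-chi}(2), $\cl B=\sigma^{L-2s}(H_1)$, and $X_{H_1}$ agrees with $\sigma^{2s}(f)$ at $x_f$. Unless $\mathcal E$ occurs, these two functions are identical, and so $X_{\cl B}=\sigma^L(f)$. Lemma~\ref{lem-window}(2) now gives
\[
\mu_T(x_f)=\kappa\,\Pb\bigl(X_{\cl B}=\sigma^L(f)\bigr)+\kappa\,\Pb(\mathcal E_f)
\]
for some events $\mathcal E_f\subseteq\mathcal E$. They are disjoint, because $\xi(G\cdot\cl B)=x_f$ on $\mathcal E_f$. The same holds for $T'$. Since $\mu_T=\mu_{T'}$, the terms with $f\in\mathcal F$ also contribute at most $\Pb(\mathcal E)+\Pb(\mathcal E')$. The lemma follows from \eqref{e-error}.
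\end{proof}

An edge of $B$ has \emph{position} $n$ if its top has depth $n$ in $B$. An edge of $B'$ has position $n$ if its top has depth $n+\iota$ in $B'$. Edges $e$ of $B$ and $e'$ of $B'$ are \emph{partners} if they have the same position $n\ge s^8$ and there is a word $w$, with $|w|\le5s^2$, such that $e$ and $e'$ are the only edges of $B$ and $B'$ in this position that admit $w$.

\begin{lemma}\label{lem-local}
\begin{enumerate}
\item Suppose that an edge $e$ of $B$ in position $n\ge s^8$ admits a word $w$ with $|w|\le5s^2$. Let $H$ be a rooted subtree of $T_e$ with $1\le|H|\le s$. Then some edge $e'$ of $B'$ in position $n$ admits $w$, and $T'_{e'}$ has a rooted subtree with series $X_H$. The same holds with $T$ and $T'$ exchanged.
\item If $e$ and $e'$ are partners, then the balls of radius $5s^2$ in $T_e$ and $T'_{e'}$ are isomorphic.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $L=n-|w|-1\ge s^8/2$. For an edge $e$ in position $n$, let $\nu_e$ be the law of $X_{\cl{T_e}}$ given that $e$ is kept. Let $c(e)$ be the probability that $e$ is kept and $\cl B=\sigma^{L+1}w(\cl{T_e})$. This event is independent of the edges below $e$, and it is possible exactly when $e$ admits $w$. In that case
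\[
\kappa\,c(e)\ge\pi_0^Le^{-O(L^{2/3})}.
\]
Indeed, (P3) applies to the first $L$ steps, and by (P1) the remaining steps involve only $O(s^2\log m)$ edges. The same bound holds in $T'$. Apply Lemma~\ref{lem-transfer} to the branch series $\sigma w(f)$, and use Lemma~\ref{lem-word}. This gives
\[
\Bigl\|\kappa\sum_ec(e)\nu_e-\kappa'\sum_{e'}c(e')\nu_{e'}\Bigr\|_1\le\pi_0^Le^{-L^{0.7}},
\]
where the sums are over the edges in position $n$ that admit $w$.

In (1) we have $\nu_e(X_H)\ge e^{-O(s\log m)}$. So the first sum gives $X_H$ more mass than the error allows, and the second sum must give it positive mass.

In (2) each sum has one term, and so $\|\nu_e-\nu_{e'}\|_1\le e^{-L^{0.7}/2}<b^{-s^5}$. Put $J=6s^2$. Modulo $t^J$, the two laws depend only on balls with at most $s^5$ edges, by (P1) and Lemma~\ref{lem-basic}(2). Their probabilities are therefore multiples of $b^{-s^5}$, and the laws are equal modulo $t^J$. Since degrees are $O(\log m)$, Theorem~\ref{thm-rooted} applies to $T_e$ and $T'_{e'}$.
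\end{proof}

\begin{lemma}\label{lem-glue}
If $e$ and $e'$ are partners, then $T_e\cong T'_{e'}$ as rooted supertrees.
\end{lemma}
\begin{proof}
We use downward induction on the position. Let $\varphi$ be the isomorphism of balls from Lemma~\ref{lem-local}(2). Call an edge of $T_e$ \emph{special} if its level in $T_e$ lies between $3s+2$ and $4s^2+1$ and it has no near rival. By (P5), every downward path that starts with $e$ and has $4s^2+1$ edges contains a special edge.

The code and the near rivals of a special edge $g$ can be read inside the ball. So $\varphi(g)$ has the same code and no near rival. By (P4), $g$ and $\varphi(g)$ are partners, and by induction $T_g\cong T'_{\varphi(g)}$.

Take the special edges with no special edge above them. Remove their branches from $T_e$, and the branches of their images from $T'_{e'}$. What remains on each side lies inside the ball, and $\varphi$ matches the two remainders. Combining this with the isomorphisms of the removed branches proves the lemma.
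\end{proof}

\begin{theorem}\label{thm-inj}
If $m$ is large and $T,T'$ are good supertrees with $m$ edges and $\mu_T=\mu_{T'}$, then $T\cong T'$.
\end{theorem}
\begin{proof}
We first find a pair of partners. By (P8), $a_1$ lies below $a$. On the path from $a$ to $a_1$, take $s$ consecutive blocks starting in position $s^8$, and let $w$ be the code of their union. By Lemma~\ref{lem-local}(1), $B'$ has a downward path in the same positions that is rich wherever $w$ has a $\tau$. By (P5), some block has type I in $T$ while the corresponding block in $T'$ does not have type II. Let $e$ and $e'$ be their pivots, and let $w_e$ be the code of $e$.

By (P4), $e$ is the only edge in its position that admits $w_e$. The edge $e'$ admits $w_e$ too. By Lemma~\ref{lem-local}(1), some edge of $B$ in this position admits the code of $e'$. That edge admits $w_e$, so it is $e$. Hence $e$ and $e'$ have the same code.

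Write $T'_{e'}=\sigma^i(K_0)$ with $i$ maximal. We claim that $i\ge j-1$. Otherwise $K_0$ has an edge, since the block continues for $j$ steps. So $K_0$ contains a rooted subtree $H_0$ with two or three edges that is not of the form $\sigma(\cdot)$. By Lemma~\ref{lem-local}(1), $\sigma^i(H_0)$ has the same series as a rooted subtree of $T_e$. As the block in $T$ has type I, this subtree is a bare path or has the form $\sigma^j(\cdot)$. By Lemma~\ref{lem-word}, $\sigma^i(H_0)$ is then a bare path or has the form $\sigma^{j-1}(\cdot)$. This is a contradiction, and the claim follows.

In particular, the $j-2$ steps after $e'$ are bare. Since the block in $T'$ does not have type II, (P4) shows that $e'$ has no rival of height at least $j-1$. Let $g$ and $g'$ be the unique edges $j-2$ levels below $e$ and $e'$. They are the only edges in their position that admit $w_e\sigma^{j-2}$, so they are partners.

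By Lemma~\ref{lem-glue}, $T=K\cdot C$ and $T'=K'\cdot C$ with $C\cong T_g$. Since $T_g$ contains $T_{a_1}$, we have $|K'|=|K|\le N_0$. For every rooted subtree $F$ of $K$ or $K'$, we have $\xi(F\cdot C)\le\xi(T)\le2\Lambda$. Now (P6) and Lemma~\ref{lem-coal} give $K\cong K'$, and so $T\cong T'$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-super} and~\ref{thm-power}]
Take $h=k$ for Theorem~\ref{thm-super}. For Theorem~\ref{thm-power}, take $h=2$ and identify each tree with its $k$th power.

Suppose that a good supertree $T$ is not determined by its spectrum. By Proposition~\ref{prop-reduce}, there is a supertree $T'\not\cong T$ with $m$ edges and $\mu_{T'}=\mu_T$. By Theorem~\ref{thm-inj}, $T'$ is not good, and different good supertrees $T$ give different $T'$. So at most $2\varepsilon u_m$ good supertrees, and at most $4\varepsilon u_m$ supertrees in all, are not determined by their spectra. Since $\varepsilon$ is arbitrary, both theorems follow.
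\end{proof}

\section{Some further consequences and remarks}

Schwenk's proof rests on two non-isomorphic rooted trees $K,K'$ such that $K\cdot C$ and $K'\cdot C$ are cospectral for every $C$. For $k\ge3$ there is no such pair.

\begin{theorem}\label{thm-limb}
Let $k\ge3$, and let $K,K'$ be non-isomorphic rooted $k$-uniform supertrees with at most $N$ edges. If a rooted $k$-uniform supertree $C$ has a vertex of degree greater than $8^N$, then $K\cdot C$ and $K'\cdot C$ are not cospectral.
\end{theorem}
\begin{proof}
A hyperstar with $d$ edges has $\xi=d$, so $\xi(F\cdot C)>8^N$ for every $F$. Every $3N$-small number has modulus at most $8^N$. Apply Lemma~\ref{lem-coal} with $h=k$.
\end{proof}

For the spectral radius alone, such pairs do exist. Let $K_1$ be the hyperstar with three edges, rooted at a vertex of degree one. Let $K_2$ be the loose path with four edges, rooted at a vertex of degree one in its second edge. Then
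\[
M_{K_2}=(1-t)M_{K_1}\quad\text{and}\quad M_{K_2-v}=(1-t)M_{K_1-v}.
\]
Put $K=K_1\cdot\sigma(K_2)$ and $K'=K_2\cdot\sigma(K_1)$. By Lemma~\ref{lem-basic}(1), $K\cdot C$ and $K'\cdot C$ have the same matching polynomial for every $C$, and hence the same spectral radius $\xi^{1/k}$.

Our proof uses the structure of a typical supertree in an essential way. It does not decide whether every $k$-uniform supertree with $k\ge3$ is determined by its spectrum, and it leaves the conjecture of \cite{CSB} open for a vanishing proportion of trees.

\begin{thebibliography}{99}

\bibitem{BG} E. Bombieri and W. Gubler, \emph{Heights in Diophantine Geometry}, Cambridge University Press, 2006.

\bibitem{BZW} C. Bu, J. Zhou and Y. Wei, E-cospectral hypergraphs and some hypergraphs determined by their spectra, arXiv:1406.1085.

\bibitem{CB} L. Chen and C. Bu, The algebraic multiplicity of the spectral radius of a uniform hypertree, Electron. J. Combin. 31(4) (2024), P4.18.

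\bibitem{CSB} L. Chen, L. Sun and C. Bu, High-ordered spectral characterizations of graphs, arXiv:2111.03877.

\bibitem{CC} G. J. Clark and J. N. Cooper, On the adjacency spectra of hypertrees, Electron. J. Combin. 25(2) (2018), P2.48.

\bibitem{CD} J. Cooper and A. Dutle, Spectra of uniform hypergraphs, Linear Algebra Appl. 436 (2012), 3268--3292.

\bibitem{FYZ} Y.-Z. Fan, H.-X. Yang and J. Zheng, High-ordered spectral characterization of unicyclic graphs, arXiv:2208.13204.

\bibitem{FS} P. Flajolet and R. Sedgewick, \emph{Analytic Combinatorics}, Cambridge University Press, 2009.

\bibitem{Kesten} H. Kesten, Symmetric random walks on groups, Trans. Amer. Math. Soc. 92 (1959), 336--354.

\bibitem{KS} M. Krivelevich and B. Sudakov, The largest eigenvalue of sparse random graphs, Combin. Probab. Comput. 12 (2003), 61--72.

\bibitem{LSQ} H. Li, J. Shao and L. Qi, The extremal spectral radii of $k$-uniform supertrees, J. Comb. Optim. 32 (2016), 741--764; arXiv:1405.7257.

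\bibitem{LSF} H. Li, L. Su and S. Fallat, On a relationship between the characteristic and matching polynomials of a uniform hypertree, arXiv:2306.16247.

\bibitem{Lim} L.-H. Lim, Singular values and eigenvalues of tensors: a variational approach, Proc. IEEE CAMSAP (2005), 129--132.

\bibitem{LM} L. Lu and S. Man, Connected hypergraphs with small spectral radius, Linear Algebra Appl. 509 (2016), 206--227.

\bibitem{MR} E. Mossel and N. Ross, Shotgun assembly of labeled graphs, IEEE Trans. Netw. Sci. Eng. 6 (2019), 145--157.

\bibitem{Qi} L. Qi, Eigenvalues of a real supersymmetric tensor, J. Symbolic Comput. 40 (2005), 1302--1324.

\bibitem{Schwenk} A. J. Schwenk, Almost all trees are cospectral, in \emph{New Directions in the Theory of Graphs}, Academic Press, 1973, 275--307.

\bibitem{WZ} W. H. Wang and J. X. Zhou, Constructing the $r$-uniform supertrees with the same spectral radius and matching energy, arXiv:2202.13176.

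\bibitem{ZKSB} W. Zhang, L. Kang, E. Shan and Y. Bai, The spectra of uniform hypertrees, Linear Algebra Appl. 533 (2017), 84--94.

\end{thebibliography}

\end{document}
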